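\documentclass[10pt, a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Per}{Per}

\newcommand{\Emp}{\mathfrak{m}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\MT}{\mathcal{M}_T}
\newcommand{\MTe}{\mathcal{M}_T^e}
\newcommand{\MTp}{\mathcal{M}_T^{\mathrm{co}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\title[Generic points from density of ergodic measures]{Generic points from density\\ of ergodic measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

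\begin{abstract}
We give a short proof of the theorem of Gelfert and Kwietniak on continuous maps of Polish spaces which are approximable with respect to a linkable set of periodic points. The hypotheses are used only once, to show that periodic measures are dense. The longest step of the original proof, the construction of generic points by repeated gluing of orbits, is replaced by one application of the maximal ergodic inequality and a nested sets argument. This needs nothing but density of ergodic measures. In particular, if the invariant measures of a compact system form the Poulsen simplex, then each of them has a generic point, which answers a question of Gelfert and Kwietniak.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns invariant measures and the orbits which generate them. A \emph{dynamical system} $(X,T)$ is a continuous self-map $T$ of a complete separable metric space $X$, and $\MT(X)$ is its space of invariant Borel probability measures. By Birkhoff's theorem, every ergodic measure has a generic point. A non-ergodic measure may have none. We show that it has one as soon as the ergodic measures are dense in $\MT(X)$.

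Density of ergodic measures was proved by Parthasarathy~\cite{P} for full shifts over Polish alphabets. Sigmund~\cite{S70,S74} proved it for compact systems with the periodic specification property, for which he also constructed generic points and described the typical invariant measure (see~\cite[\S21]{DGS}). Abdenur, Bonatti, and Crovisier~\cite{ABC} and Coud\`ene and Schapira~\cite{CS} obtained density in smooth settings without specification. Gelfert and Kwietniak~\cite{GK} unified these results by means of two conditions on a set $K$ of periodic points. \emph{Approximability} asks that the orbits of points of $K$ approximate all ergodic measures, and \emph{linkability} asks that any two such orbits can be glued into a third one.

Our purpose is to give a simple proof of their main result~\cite[Theorem~1.1]{GK}, which reads as follows (the definitions are in Sections~\ref{sec:prelim} and~\ref{sec:link}).

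\begin{theorem}\label{thm:main}
Suppose that $K\subset\Per(T)$ is linkable and that $(X,T)$ is $K$-approximable; the latter holds whenever $(X,T)$ is $K$-closeable. Write $C$ for the measure center of $T$. Then:
\begin{enumerate}
\item\label{i:co} The periodic measures $\gamma(y)$, $y\in K$, are dense in $\MT(X)$.
\item\label{i:erg} The ergodic measures form a residual subset $\MTe(X)$ of $\MT(X)$.
\item\label{i:arc} For compact $X$, the space $\MTe(X)$ is arcwise connected.
\item\label{i:poulsen} For compact $X$, the simplex $\MT(X)$ is a point or the Poulsen simplex.
\item\label{i:supp} The ergodic measures with support $C$ are residual in $\MT(X)$.
\item\label{i:mix} Unless $C$ is a single point, the strongly mixing measures form a set of first category in $\MT(X)$.
\item\label{i:trans} The restriction $T|_C$ is topologically transitive.
\item\label{i:per} The union of the orbits of the points of $K$ is dense in $C$.
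\item\label{i:atom} Unless $\MT(X)$ is a singleton, non-atomic measures are residual in it.
\item\label{i:V} If $V\subset\MT(X)$ is non-empty, closed, and connected, then the points $x\in C$ with $V_T(x)=V$ are dense in $C$. Each invariant measure has a generic point.
\item\label{i:osc} A residual set of points of $C$ has maximal oscillation.
\item\label{i:qr} Unless $\MT(X)$ is a singleton, the quasiregular points of $C$ form a set of first category in $C$.
\end{enumerate}
\end{theorem}

Two qualifications which are not printed in~\cite{GK} have been made explicit: the trivial exception in~\eqref{i:mix}, and the fact that category in~\eqref{i:qr} is relative to $C$. The assertions are false without them (see Section~\ref{sec:appl}).

Item~\eqref{i:co} is a short computation, and it is the only place where we use the hypotheses. Most of the theorem then follows without any reference to periodic points.

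\begin{theorem}\label{thm:dense}
If $\MTe(X)$ is dense in $\MT(X)$, then all assertions of Theorem~\ref{thm:main} other than \eqref{i:co}, \eqref{i:mix}, and~\eqref{i:per} hold. Moreover, \eqref{i:arc} holds without compactness.
\end{theorem}

This gives a positive answer to the second question in~\cite[\S10]{GK}, which asks whether every invariant measure has a generic point when $\MT(X)$ is the Poulsen simplex. We are not aware of an earlier answer.

The main difficulty in Theorem~\ref{thm:main} is item~\eqref{i:V}. In~\cite[\S6]{GK}, following Sigmund, the required point is a limit of periodic points obtained by linking again and again. One has to tune four sequences of lengths and estimate the empirical measures separately on several ranges of times within each stage. That argument is written out for closeable systems and compact $V$. Other constructions of points with prescribed $V_T(x)$ also rest on a tracing property, such as asymptotic average shadowing~\cite{DTY,KLO} or its orbital version, introduced by Li and Xiao~\cite{LX}.

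We do not glue orbits at all. To pass from an ergodic measure $\nu$ to an ergodic measure $\nu'$ inside a ball $W$ of measures, we take any ergodic measure close to $t\nu+(1-t)\nu'$, with $t>0$ small. The maximal inequality shows that the event ``the orbit starts in a given open set and its empirical measures stay in $W$ from a given time on'' keeps positive probability under this change (Lemma~\ref{lem:key}). Iterating, we obtain nested sets which shrink to the required point.

Let us indicate what is taken from earlier work. The maximal inequality has been used in a similar way to bound the measure of Pesin blocks from below, by Avila and Bochi~\cite{AB} and, for all measures near a given one, by Bochi, Bonatti, and Gelfert~\cite{BBG}. Our proof of~\eqref{i:co} condenses \cite[\S\S4--5]{GK}; the metric we use was applied to this step in~\cite{LX}. The chain of measures in Corollary~\ref{cor:V} is Sigmund's. The category arguments in Section~\ref{sec:proof} are versions of known ones: see \cite{P} and~\cite[\S21]{DGS}, and also \cite{HLT} for maximal oscillation. The piecewise affine paths used for~\eqref{i:arc} are in the spirit of~\cite{LOS} and of Iommi and Velozo~\cite{IV}. For~\eqref{i:mix} we use the classical principle that good periodic approximation excludes mixing (compare~\cite{KS}). We include all these arguments, so that the proof relies only on the standard facts recalled in Section~\ref{sec:prelim}.

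Section~\ref{sec:link} treats density of periodic measures and Section~\ref{sec:generic} treats generic points. Both theorems are proved in Section~\ref{sec:proof}. Section~\ref{sec:appl} contains applications and two examples.

\section{Preliminaries}\label{sec:prelim}

\subsubsection*{Standing assumptions}
Let $\rho$ be the complete metric of $X$. Passing to $\min\{\rho,1\}$, which preserves all our hypotheses, we assume that $\rho\le1$. We also assume that $\MT(X)\neq\emptyset$, since otherwise there is nothing to prove. A set is \emph{residual} if it contains a dense $G_\delta$, and of \emph{first category} if its complement is residual. We write
\[
B(x,n,\eps)=\{y\in X\colon \rho(T^jx,T^jy)<\eps\text{ for }0\le j<n\}.
\]

\subsubsection*{Measures}
The space $\M(X)$ of Borel probability measures carries the weak$\ast$ topology defined by bounded continuous functions. This topology is separable and is induced by the complete Kantorovich--Rubinstein metric (see~\cite[Chapter~6]{V})
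\[
d(\mu,\nu)=\sup\Big\{\Big|\int f\,d\mu-\int f\,d\nu\Big|\colon\ f\colon X\to[0,1]\text{ is $1$-Lipschitz}\Big\}.
\]
The set $\MT(X)$ is closed and convex, so Baire's theorem holds in it. If $X$ is compact, then $\MT(X)$ is a metrizable Choquet simplex whose extreme points are the ergodic measures. The \emph{Poulsen simplex} is the metrizable Choquet simplex with more than one point and with dense extreme points; it is unique up to affine homeomorphism~\cite{LOS}.

\subsubsection*{Empirical measures and generic points}
Put $\Emp(x,n)=\frac1n\sum_{j=0}^{n-1}\delta_{T^jx}$. For fixed $n$ this is a continuous function of $x$. The set $V_T(x)$ of accumulation points of $(\Emp(x,n))_{n\ge1}$ is a closed subset of $\MT(X)$. The point $x$ is \emph{generic} for $\mu$ if $\Emp(x,n)\to\mu$, is \emph{quasiregular} if it is generic for some measure, and has \emph{maximal oscillation} if $V_T(x)=\MT(X)$. If $T^qy=y$, then $y$ is generic for the ergodic measure $\gamma(y)=\Emp(y,q)$. For a subset $K$ of the set $\Per(T)$ of periodic points we put $\MTp(K)=\{\gamma(y)\colon y\in K\}$.

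\subsubsection*{Classical facts}
We use the following results (see \cite[Chapter~2]{EW} for the ergodic theorems and \cite[\S8]{O} for the ergodic decomposition in Polish spaces).
\begin{itemize}
\item \emph{Portmanteau theorem.} The function $\mu\mapsto\mu(A)$ is lower semicontinuous if $A$ is open, and upper semicontinuous if $A$ is closed.
\item \emph{Birkhoff's theorem.} If $\nu$ is ergodic, then $\nu$-almost every point is generic for $\nu$.
\item \emph{Maximal inequality.} If $\xi\in\MT(X)$, $F$ is a Borel set, and $\eps>0$, then
\[
\xi\big(\{x\colon \Emp(x,n)(F)>\eps\text{ for some }n\ge1\}\big)\le \xi(F)/\eps.
\]
\item \emph{Ergodic decomposition.} Every invariant measure is an integral of ergodic ones. Hence, by the Hahn--Banach theorem, $\MT(X)$ is the closed convex hull of $\MTe(X)$.
\end{itemize}

\subsubsection*{Measure center}
The \emph{measure center} $C$ is the set of points all of whose open neighborhoods have positive measure for some invariant measure. It is closed, satisfies $T(C)\subset C$, and contains the support of every invariant measure.

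\begin{lemma}\label{lem:open}
If an open set $U$ meets $C$, then $\{\mu\in\MT(X)\colon\mu(U)>0\}$ is open and dense in $\MT(X)$.
\end{lemma}
\begin{proof}
It is open by the portmanteau theorem. It contains some $\nu$, and therefore contains $t\nu+(1-t)\mu$ for all $\mu\in\MT(X)$ and $t\in(0,1)$.
\end{proof}

The estimates below follow at once by integrating a $1$-Lipschitz function with values in $[0,1]$.

\begin{lemma}\label{lem:d}
The metric $d$ is bounded by $1$ and has the following properties.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item\label{d:conv} $d(\sum a_i\mu_i,\sum a_i\nu_i)\le\sum a_i\,d(\mu_i,\nu_i)$ for every probability vector $(a_i)$.
\item\label{d:dom} If $\nu\ge(1-\eps)\mu$, then $d(\mu,\nu)\le\eps$.
\item\label{d:bowen} If $y\in B(x,n,\eps)$, then $d(\Emp(x,n),\Emp(y,n))\le\eps$.
\item\label{d:shift} $d(\Emp(x,n),\Emp(T^ix,n))\le i/n$.
\end{enumerate}
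\end{lemma}

\section{Closeability and linkability}\label{sec:link}

We recall the definitions from~\cite{GK}.

\begin{definition}
Let $K\subset\Per(T)$. The system is \emph{$K$-approximable} if $\MTe(X)$ lies in the closure of $\MTp(K)$. It is \emph{$K$-closeable} if each ergodic measure has a generic point $x$ such that, for all $\eps>0$ and $N\in\N$, there are integers $p,q$ with $N\le p\le q\le(1+\eps)p$ and a point $y\in K\cap B(x,p,\eps)$ with $T^qy=y$.

The set $K$ is \emph{linkable} if, given $y_1,y_2\in K$, $\lambda\in[0,1]$, and $\eps>0$, one can find $z\in K$ and $p_1,p_2,q_1,q_2\in\N$ with $T^{q_2}z=z$, $\big|\frac{p_1}{p_1+p_2}-\lambda\big|\le\eps$, and
\begin{align*}
z&\in B(y_1,p_1,\eps), & p_1&\le q_1\le(1+\eps)p_1,\\
T^{q_1}z&\in B(y_2,p_2,\eps), & p_2&\le q_2-q_1\le(1+\eps)p_2.
\end{align*}
\end{definition}

\begin{proposition}\label{prop:co}
A $K$-closeable system is $K$-approximable. If $(X,T)$ is $K$-approximable and $K$ is linkable, then $\MTp(K)$ is dense in $\MT(X)$.
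\end{proposition}
\begin{proof}
For $x,y,p,q$ as in the definition of closeability we have $\gamma(y)=\Emp(y,q)\ge(1-\eps)\Emp(y,p)$. So $d(\gamma(y),\Emp(x,p))\le2\eps$ by Lemma~\ref{lem:d}\eqref{d:dom},\eqref{d:bowen}. Letting $\eps\to0$ and $N\to\infty$ proves the first claim.

For the second claim it suffices, by the ergodic decomposition, to show that the closure $H$ of $\MTp(K)$ is convex. Link $y_1,y_2\in K$ with an irrational $\lambda\in(0,1)$, and put $a=p_1/(p_1+p_2)$. Since $q_2\le(1+\eps)(p_1+p_2)$, we have
\[
\gamma(z)=\Emp(z,q_2)\ge(1-\eps)\big(a\,\Emp(z,p_1)+(1-a)\,\Emp(T^{q_1}z,p_2)\big).
\]
By Lemma~\ref{lem:d}, $\gamma(z)$ is within $2\eps$ of $a\,\Emp(y_1,p_1)+(1-a)\,\Emp(y_2,p_2)$. As $\eps\to0$ we have $a\to\lambda$, which forces $p_1,p_2\to\infty$ because $\lambda$ is irrational. Thus $\lambda\gamma(y_1)+(1-\lambda)\gamma(y_2)\in H$. By continuity, $\lambda\mu_1+(1-\lambda)\mu_2\in H$ for all $\mu_1,\mu_2\in H$ and $\lambda\in[0,1]$.
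\end{proof}

\section{Generic points}\label{sec:generic}

For an open ball $W\subset\M(X)$ and positive integers $N<M$ let
\begin{align*}
G(W,N)&=\{x\in X\colon\Emp(x,n)\in W\text{ for all }n\ge N\},\\
G(W,N,M)&=\{x\in X\colon\Emp(x,n)\in W\text{ for }N\le n<M\}.
\end{align*}
The second set is open and contains the first, which is a $G_\delta$. Birkhoff's theorem gives
\begin{equation}\label{eq:birk}
\lim_{N\to\infty}\nu(G(W,N))=1\quad\text{for every ergodic }\nu\in W.
\end{equation}
Although $G(W,N)$ need not be open, it behaves like an open set in the following sense.

\begin{lemma}\label{lem:key}
Let $G=U\cap G(W,N)$, where $U\subset X$ is open, and let $\mu$ be a convex combination of two ergodic measures $\nu,\nu'\in W$. If $\mu(G)>0$, then $\xi(G)>0$ for every $\xi\in\MT(X)$ close enough to $\mu$.
\end{lemma}
\begin{proof}
Let $c=\mu(G)/2$, and let $\omega$ and $r$ be the center and the radius of $W$. Choose $\eps>0$ such that $d(\nu,\omega)$ and $d(\nu',\omega)$ are less than $r-2\eps$. Since $\mu$-almost every point is generic for $\nu$ or for $\nu'$, we can fix $L$ so large that the closed set
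\[
F=\{x\colon d(\Emp(x,L),\omega)\ge r-2\eps\}
\]
has $\mu(F)<\eps c$. Fix an integer $M>\max\{N,L/\eps\}$. The open set $O=U\cap G(W,N,M)$ contains $G$, so $\mu(O)>c$. By the portmanteau theorem, every invariant $\xi$ close to $\mu$ satisfies $\xi(O)>c$ and $\xi(F)<\eps c$. By the maximal inequality, the set
\[
Z=\{x\colon\Emp(x,n)(F)>\eps\text{ for some }n\ge1\}
\]
then has $\xi(Z)<c$. Hence $\xi(O\setminus Z)>0$, and it remains to check that $O\setminus Z\subset G$.

Let $x\in O\setminus Z$ and $n\ge M$, and consider the measure
\[
\eta=\frac1L\sum_{i=0}^{L-1}\Emp(T^ix,n)=\frac1n\sum_{j=0}^{n-1}\Emp(T^jx,L).
\]
By Lemma~\ref{lem:d}\eqref{d:conv},\eqref{d:shift}, the first expression gives $d(\Emp(x,n),\eta)\le L/n<\eps$. In the second expression, the terms with $T^jx\notin F$ are within $r-2\eps$ of $\omega$, and the others make up a proportion $\Emp(x,n)(F)\le\eps$. As $d\le1$, this gives $d(\eta,\omega)\le r-\eps$. Therefore $\Emp(x,n)\in W$, and so $x\in G$.
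\end{proof}

We can now lead the empirical measures of one point through any chain of balls.

\begin{theorem}\label{thm:chain}
Assume that $\MTe(X)$ is dense in $\MT(X)$. Let $W_1,W_2,\ldots$ be open balls in $\M(X)$ such that each $W_k\cap W_{k+1}$ contains an invariant measure, and let $U\subset X$ be an open set meeting $C$. Then there are $x\in U\cap C$ and integers $N_1<N_2<\ldots$ such that $\Emp(x,n)\in W_k$ whenever $N_k\le n<N_{k+1}$.
\end{theorem}
\begin{proof}
We choose inductively open sets $U_k$, integers $N_k$, and ergodic measures $\nu_k\in W_k$ such that $G_k=U_k\cap G(W_k,N_k)$ has $\nu_k(G_k)>0$ and
\begin{equation}\label{eq:nest}
\overline{U_{k+1}}\subset U_k\cap G(W_k,N_k,N_{k+1}),\qquad \diam U_{k+1}\le1/k.
\end{equation}
Put $U_1=U$. Lemma~\ref{lem:open} and density provide an ergodic $\nu_1\in W_1$ with $\nu_1(U)>0$, and \eqref{eq:birk} provides $N_1$.

Given $U_k,N_k,\nu_k$, take an ergodic $\nu'\in W_k\cap W_{k+1}$, and $t\in(0,1)$ so small that $\mu=t\nu_k+(1-t)\nu'$ lies in $W_{k+1}$. Since $\mu(G_k)>0$, Lemma~\ref{lem:key} (for the ball $W_k$) and density yield an ergodic $\nu_{k+1}\in W_{k+1}$ with $\nu_{k+1}(G_k)>0$. By~\eqref{eq:birk}, for some $N_{k+1}>N_k$ the set $A=G_k\cap G(W_{k+1},N_{k+1})$ has $\nu_{k+1}(A)>0$. The open set $U_k\cap G(W_k,N_k,N_{k+1})$ contains $A$. It is a countable union of open sets of diameter at most $1/k$ whose closures it contains. Let $U_{k+1}$ be one of them with $\nu_{k+1}(U_{k+1}\cap A)>0$. This completes the induction.

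Each $U_k$ meets $C$, because $\nu_k(U_k)>0$. By completeness, the nested closed sets $\overline{U_k}\cap C$ have a common point $x$. By~\eqref{eq:nest}, it has the required properties.
\end{proof}

\begin{corollary}\label{cor:V}
If $\MTe(X)$ is dense in $\MT(X)$, then item~\eqref{i:V} of Theorem~\ref{thm:main} holds.
\end{corollary}
\begin{proof}
Take a sequence $(v_j)$ in $V$ which accumulates at every point of $V$. As $V$ is connected, $v_j$ can be joined to $v_{j+1}$ by a finite chain in $V$ with steps shorter than $1/j$. Concatenating the chains, we get a sequence $(\mu_k)$ in $V$ with $d(\mu_k,\mu_{k+1})\to0$. As $V$ is closed, the set of accumulation points of $(\mu_k)$ is exactly $V$.

Let $W_k$ be the open ball with center $\mu_k$ and radius $d(\mu_k,\mu_{k+1})+1/k$, so that $\mu_{k+1}\in W_k\cap W_{k+1}$. Theorem~\ref{thm:chain} gives a point $x$ in any prescribed non-empty relatively open subset of $C$. Since the radii tend to $0$, the sequences $(\Emp(x,n))$ and $(\mu_k)$ have the same accumulation points, that is, $V_T(x)=V$. If $V=\{\mu\}$, then all balls are centered at $\mu$, and so $\Emp(x,n)\to\mu$.
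\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:dense}}\label{sec:proof}

One more lemma serves for both \eqref{i:erg} and~\eqref{i:arc}. For $\mu\in\MT(X)$ and $n,k\in\N$ put
\[
\Phi_n(\mu)=\int d(\Emp(x,n),\mu)\,d\mu(x),\qquad
\cO_k=\{\mu\in\MT(X)\colon\inf_n\Phi_n(\mu)<1/k\}.
\]
The integrand is bounded, continuous in $x$, and $1$-Lipschitz in $\mu$. Hence each $\Phi_n$ is continuous and each $\cO_k$ is open in $\MT(X)$.

\begin{lemma}\label{lem:Gdelta}
If $\nu,\nu'$ are ergodic and $d(\nu,\nu')<1/k$, then the segment joining them lies in $\cO_k$. Moreover, $\MTe(X)=\bigcap_k\cO_k$.
\end{lemma}
\begin{proof}
If $\mu$ is on the segment, then $\mu$-almost every point is generic for $\nu$ or $\nu'$, and both are within $d(\nu,\nu')$ of $\mu$. By dominated convergence, $\lim_n\Phi_n(\mu)\le d(\nu,\nu')$. This proves the first claim, and the case $\nu=\nu'$ gives $\MTe(X)\subset\bigcap_k\cO_k$.

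Conversely, let $\inf_n\Phi_n(\mu)=0$, and let $A=T^{-1}A$ be a Borel set with $\mu(A)>0$. The conditional measure $\mu_A$ is invariant, so $\mu_A=\int\Emp(x,n)\,d\mu_A(x)$. Thus $d(\mu_A,\mu)\le\Phi_n(\mu)/\mu(A)$ for every $n$. It follows that $\mu_A=\mu$, that is, $\mu(A)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Item~\eqref{i:erg} follows from Lemma~\ref{lem:Gdelta}, item~\eqref{i:poulsen} from the definition of the Poulsen simplex, and item~\eqref{i:V} is Corollary~\ref{cor:V}.

\eqref{i:arc} Fix ergodic $\nu,\nu'$. The continuous paths $[0,1]\to\MT(X)$ from $\nu$ to $\nu'$ form a non-empty complete space in the uniform metric. The paths lying in $\cO_k$ form an open subset, and we claim that it is dense. Given a path $\alpha$ and $0<\eps<1/k$, take $m$ such that $\alpha$ oscillates by less than $\eps/3$ on each interval $[i/m,(i+1)/m]$. Pick ergodic measures $\nu_i$ within $\eps/3$ of $\alpha(i/m)$, with $\nu_0=\nu$ and $\nu_m=\nu'$. Then $d(\nu_i,\nu_{i+1})<\eps$. The piecewise affine path through the $\nu_i$ is $\eps$-close to $\alpha$ and lies in $\cO_k$ by Lemma~\ref{lem:Gdelta}. By Baire's theorem, some path lies in $\bigcap_k\cO_k=\MTe(X)$. Finally, a path-connected Hausdorff space is arcwise connected~\cite[\S31]{W}.

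\eqref{i:supp} Intersect $\MTe(X)$ with the open dense sets of Lemma~\ref{lem:open}, where $U$ runs over those members of a countable base of $X$ which meet $C$.

\eqref{i:trans} By~\eqref{i:supp} there is an ergodic $\nu$ with support $C$. Every non-empty relatively open subset of $C$ contains a generic point for $\nu$, and the orbit of such a point visits every other such subset infinitely often.

\eqref{i:atom} Suppose that an ergodic measure $\nu$ with support $C$ has an atom $y$. Then $y$ is periodic, by Poincar\'e recurrence, and generic for $\nu$, by Birkhoff's theorem. So $\nu=\gamma(y)$, the set $C$ is the orbit of $y$, and $\MT(X)=\{\gamma(y)\}$. In every other case, all measures in~\eqref{i:supp} are non-atomic.

\eqref{i:osc} Let $(\omega_j)$ be a dense sequence in $\MT(X)$. The set of points of $C$ with maximal oscillation is
\[
\bigcap_{j,k}\ \bigcup_{n\ge k}\ \{x\in C\colon d(\Emp(x,n),\omega_j)<1/k\},
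\]
which is a $G_\delta$. It is dense in $C$ by~\eqref{i:V} applied to the closed convex set $V=\MT(X)$.

\eqref{i:qr} If $\MT(X)$ is not a singleton, then no point in~\eqref{i:osc} is quasiregular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:co} gives~\eqref{i:co} and the assertion about closeability. Periodic measures are ergodic, so Theorem~\ref{thm:dense} applies. Only \eqref{i:mix} and~\eqref{i:per} remain.

\eqref{i:mix} The set
\[
R=\bigcap_k\ \bigcup_{n\ge k}\Big\{\mu\in\MT(X)\colon\int\rho(x,T^nx)\,d\mu(x)<1/k\Big\}
\]
is a $G_\delta$ containing all periodic measures, so it is residual by~\eqref{i:co}. Let $\mu\in R$ be strongly mixing, let $y\in\supp\mu$, and put $f=\rho(\cdot,y)$. The integrals $\int f\cdot(f\circ T^n)\,d\mu$ converge to $(\int f\,d\mu)^2$ by mixing. Along a subsequence they converge to $\int f^2\,d\mu$, because $\mu\in R$ and $|f(T^nx)-f(x)|\le\rho(x,T^nx)$. So $f$ is constant on $\supp\mu$, which means that $\supp\mu=\{y\}$. Hence, if $C$ is not a single point, no measure in $R$ with support $C$ is strongly mixing. These measures are residual by~\eqref{i:supp}.

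\eqref{i:per} Periodic orbits lie in $C$. If an open set $U$ meets $C$, then \eqref{i:co} and Lemma~\ref{lem:open} give $y\in K$ with $\gamma(y)(U)>0$, so the orbit of $y$ meets $U$.
\end{proof}

\section{Applications and counterexamples}\label{sec:appl}

\subsection{Systems without linkability}
Theorem~\ref{thm:dense} does not require periodic points. It applies to every minimal compact system whose simplex of invariant measures is Poulsen. It also applies to compact systems with the approximate product property, whose ergodic measures are dense by a theorem of Pfister and Sullivan~\cite{PS}.

Likewise, all conclusions of Theorem~\ref{thm:main} hold whenever \eqref{i:co} does. For an isolated non-trivial transitive set of a $C^1$-generic diffeomorphism, \eqref{i:co} with $K$ the set of all its periodic points is part of~\cite[Theorem~3.5]{ABC}. So the step in~\cite[\S8.1]{GK} which strengthens the barycenter property of~\cite{ABC} to linkability can be omitted.

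\subsection{The qualifications in items \eqref{i:mix} and~\eqref{i:qr}}
If $C=\{y\}$, then the hypotheses of Theorem~\ref{thm:main} hold with $K=\{y\}$, and the only invariant measure, $\delta_y$, is strongly mixing. Thus the exception in~\eqref{i:mix} is exactly the case in which the assertion fails.

Now let $T$ be the shift on the union $X\subset\{0,1,2\}^{\Z}$ of $\{0,1\}^{\Z}$ and the orbit of the point $x=\ldots0002000\ldots$. Here $C=\{0,1\}^{\Z}$, and the hypotheses of Theorem~\ref{thm:main} hold with $K=\Per(T)$, since binary words can be concatenated freely. The point $x$ is isolated in $X$ and generic for the Dirac measure at the zero sequence. So the quasiregular points are not of first category in $X$, and \eqref{i:qr} has to be understood relative to $C$, as \eqref{i:osc} is.

\end{document}
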